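# Counting Disjoint (−2)-Spheres in Spin Four-Manifolds

Claude

*Autonomous unpublished manuscript*

Let $X$ be a closed, connected, oriented topological 4-manifold whose intersection form has $b^+$ positive and $b^-$ negative eigenvalues. By a *(−2)-sphere* we mean a locally flat 2-sphere of self-intersection $-2$. We will prove:

**0.1 Theorem.** *If $X$ is spin, $H_1(X;\mathbf Z_2)=0$, and $X$ contains $\mu$ disjoint (−2)-spheres, then*
$$16\mu\le 13b^-+3b^+\qquad\text{and}\qquad 6\mu\le 3b^-+13b^+ .$$

For the K3 surface this is Nikulin's bound $\mu\le 16$. The first inequality remains exact under connected sums.

**0.2 Corollary.** *The largest number of disjoint (−2)-spheres in $a\,K3\,\#\,b\,(S^2\times S^2)$ is $16a+b$. The answer is the same for smooth spheres.*

The 11/8 conjecture predicts that, up to homeomorphism and orientation, these are all the smooth closed simply connected spin 4-manifolds. The opposite orientation and the nonspin manifolds are easy to handle. So the count of locally flat spheres is now complete for every smooth closed simply connected 4-manifold that obeys the conjecture. Here is the classical case.

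**0.3 Corollary.** *A nonsingular surface of even degree $d$ in $\mathbf{CP}^3$ contains $(29d^3-96d^2+124d-48)/48$ disjoint (−2)-spheres, and no more.*

For the sextic this number is 73, whereas the largest number of nodes on a sextic is 65 [Ba, JR].

The proof needs a sharp bound for binary codes. Liu [Li] obtained this bound under an additional hypothesis on the weights that occur, and we remove the hypothesis.

**0.4 Theorem.** *Let $e\ge2$. A binary linear code of length $n$ in which every weight is divisible by $2^e$ has dimension at most $(e+2)n/2^{e+1}$.*

Direct sums of the Reed–Muller code $RM(1,e+1)$ attain equality.

## 1 Introduction

Resolving a node of a complex surface produces a (−2)-sphere, so counting nodes is a special case of counting disjoint (−2)-spheres. Nikulin [N] showed that a K3 surface has at most sixteen disjoint smooth rational curves, the number found on a Kummer surface. Beauville [Be] organized the mod 2 relations among such curves into a binary code, and used it to show that a quintic has at most 31 nodes. Jaffe and Ruberman [JR] settled the sextic by a deeper study of the code. For minimal surfaces of nonnegative Kodaira dimension, Miyaoka [M] proved the general inequality $\mu\le\frac29(3c_2-c_1^2)$.

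It is natural to ask how much of this is topology. Ruberman [Ru] took up the counting problem for embedded spheres in 4-manifolds and recovered Nikulin's bound in that setting. Kollár [Ko] asked more broadly whether inequalities of Bogomolov–Miyaoka–Yau type have topological counterparts. The basic topological tool is the signature of a branched cover, introduced by Rokhlin [Ro] and Hsiang–Szczarba [HS], and developed for configurations of surfaces by Gilmer [Gi]. Applied to one minimal relation among the spheres, it lowers the obvious bound $\mu\le b^-$ by 3. That is exactly enough for $K3$, but not for $K3\,\#\,K3$. We know of no earlier determination of the maximum in Corollary 0.2 for $a\ge 2$.

Our approach comes from the work of Livingston and Naik [LN] on torsion in the knot concordance group. They consider many copies of a 3-manifold with a $\mathbf Z_p$ character, bounding a 4-manifold, and they combine two observations. First, a signature invariant has a reduction that depends only on a bordism class, and so can be shown to be nontrivial without knowing the 4-manifold. Second, the characters that extend over the 4-manifold form a large subspace, and the sum of the vectors in a Gauss–Jordan basis is a character whose contributions cannot cancel.

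In our problem the 3-manifold is $\mathbf{RP}^3$ and $p=2$. Its Casson–Gordon signature is zero, but a spin refinement of the first observation shows that every extendable character is nontrivial on a multiple of eight boundary components. We then use the same Gauss–Jordan vector as [LN]. A new difficulty is that the associated double cover can have a large first Betti number, which works against the signature. We control this loss by an inequality for *pairs* of codes, and that inequality also yields Theorem 0.4.

**Outline** Section 2 defines the code of a configuration and the double covers it determines. Section 3 contains the bordism argument, and Section 4 the signature obstruction. The results of these three sections adapt known arguments, and we prove them in the form we need. Section 5 treats the K3 surface and shows what is missing in general. Section 6 supplies the inequality for codes, and Section 7 completes the proof of Theorem 0.1. The corollaries are in Section 8.

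## 2 Codes and Double Covers

In Sections 2 through 5 and in Section 7, $X$ satisfies the hypotheses of Theorem 0.1, and $S_1,\dots,S_\mu$ are the spheres. We write $b_2=b^++b^-$ and $\sigma=b^+-b^-$, and $\chi$ denotes Euler characteristic. The spheres span a negative definite subspace, so $\mu\le b^-$.

### 2.1 Codes

A *code* on a finite set $I$ is a subspace $A\subset \mathbf Z_2^I$. Its elements are *words*, and its *length* is $|I|$. The *support* of a word $x$ is the set of coordinates where it is nonzero, and the *weight* $|x|$ is the size of the support. The word with support $I$ is denoted $\mathbf 1$. If $xy$ is the coordinatewise product, then
$$|x+y|=|x|+|y|-2|xy|. \tag{1}$$
A code is *$m$-divisible* if $m$ divides the weight of every word.

For $U\subset I$ there are two associated codes on $U$. The code $A|U$ consists of the restrictions to $U$ of all words of $A$. The code $A_U$ consists of the words of $A$ whose support lies in $U$. They are related by
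$$\dim A=\dim A|U+\dim A_{I-U}. \tag{2}$$

### 2.2 The code of a configuration

Let $I=\{1,\dots,\mu\}$, and set
$$C=\Big\{x\in\mathbf Z_2^I:\ \sum x_i[S_i]=0\in H_2(X;\mathbf Z_2)\Big\},\qquad k=\dim C .$$
Locally flat surfaces have normal bundles [FQ, Section 9.3]. So the spheres have disjoint disk bundle neighborhoods $N_i$, each with boundary $\mathbf{RP}^3$. A meridian of $S_i$ generates $H_1(\partial N_i)=\mathbf Z_2$. For $U\subset I$, let $X_U$ be the connected manifold obtained by removing the interiors of the $N_i$ with $i\in U$.

**2.3 Lemma.** *We have $k\ge\mu-b_2/2$. For each $U$, evaluation on meridians is an isomorphism $H^1(X_U;\mathbf Z_2)\to C_U$, and $H_1(X_U;\mathbf Q)=0$.*

**Proof.** Since $H_1(X;\mathbf Z_2)=0$, the space $H_2(X;\mathbf Z_2)$ has dimension $b_2$. Its intersection form is nonsingular and vanishes on the span of the $[S_i]$. That span therefore has dimension at most $b_2/2$, which gives the first claim.

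With $\mathbf Z_2$ coefficients there is an exact sequence
$$0=H^1(X)\to H^1(X_U)\to H^2(X,X_U)\to H^2(X).$$
The Thom isomorphism identifies the third group with $\mathbf Z_2^U$. The middle map is then evaluation on meridians, and the last map sends the $i$th basis vector to the Poincaré dual of $[S_i]$. This gives the second claim.

Finally, $H_1(X)$ is finite, and the kernel of $H_1(X_U)\to H_1(X)$ is generated by meridians, which have finite order. ∎

### 2.4 The cover associated to a word

Let $x\in C$ be nonzero, with support $T$ and weight $w$. By Lemma 2.3, $x$ determines a connected double cover $\widetilde X_T\to X_T$ that is nontrivial over every boundary component. The boundary of $\widetilde X_T$ thus consists of $w$ copies of $S^3$. Capping these with 4-balls gives a closed oriented manifold, which we call $Y_x$.

**2.5 Lemma.** *We have $\chi(Y_x)=2\chi(X)-3w$ and $\sigma(Y_x)=2\sigma+2w$.*

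**Proof.** Each $N_i$ has Euler characteristic 2 and signature $-1$. Hence $\chi(X_T)=\chi(X)-2w$, and by Novikov additivity $\sigma(X_T)=\sigma+w$. The first formula follows at once. For the second we must show that $\sigma(\widetilde X_T)=2\sigma(X_T)$.

A reflection of $S^3$ covers an orientation reversing homeomorphism of $\mathbf{RP}^3$. Use this homeomorphism to glue together two copies of $X_T$, both with the given orientation. The result is a closed oriented manifold of signature $2\sigma(X_T)$. It has a double cover made from two copies of $\widetilde X_T$, of signature $2\sigma(\widetilde X_T)$. Signature is multiplicative under finite covers of closed oriented topological manifolds [S], and the claim follows. ∎

## 3 Bordism Results: Divisibility by Eight

In [LN] the source of nontriviality is that a lens space generates the bordism group $\Omega_3(\mathbf Z_p)\cong\mathbf Z_p$, and a reduced signature detects it. Here the relevant group is $\Omega_3^{\rm spin}(\mathbf Z_2)\cong\mathbf Z_8$, generated by $\mathbf{RP}^3$ with its nontrivial character; see [KT]. A word of weight $w$ exhibits $X_T$ as a null bordism of $w$ copies of this generator. We give a direct argument that is valid for topological manifolds. It reduces the signature of the cover modulo 16.

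We use the Kirby–Siebenmann invariant of a compact connected 4-manifold $V$. This is a class $\mathrm{ks}(V)\in H^4(V,\partial V;\mathbf Z_2)\cong\mathbf Z_2$. It is natural under covering maps, additive under gluing along boundary components, and zero for smooth manifolds. For closed spin $V$ one has $\sigma(V)\equiv 8\,\mathrm{ks}(V)$ mod 16 [FQ, Section 10.2B].

**3.1 Theorem.** *The code $C$ is 8-divisible.*

**Proof.** Let $x\in C$ be nonzero, of weight $w$. The manifold $\widetilde X_T$ is spin because it covers a spin manifold. Restriction $H^2(Y_x;\mathbf Z_2)\to H^2(\widetilde X_T;\mathbf Z_2)$ is injective, so $Y_x$ is spin as well. The covering has degree two, so
$$\mathrm{ks}(Y_x)=\mathrm{ks}(\widetilde X_T)=2\,\mathrm{ks}(X_T)=0 .$$
Hence 16 divides $\sigma(Y_x)=2\sigma+2w$. The form of $X$ is even and unimodular, so 8 divides $\sigma$. It follows that 8 divides $w$. ∎

## 4 The Signature Obstruction

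For a nonzero word $x\in C$ with support $T$, put $j(x)=\dim C_T$. This number bounds the first Betti number of the cover.

**4.1 Lemma.** *We have $b_1(Y_x)\le j(x)-1$.*

**Proof.** Let $\mathbf Z^x$ be the local system on $X_T$ with fiber $\mathbf Z$ on which a loop $\gamma$ acts by $(-1)^{x(\gamma)}$. The rational homology of $\widetilde X_T$ is the sum of $H_*(X_T;\mathbf Q)$ and $H_*(X_T;\mathbf Z^x)\otimes\mathbf Q$. By Lemma 2.3, $b_1(Y_x)=b_1(\widetilde X_T)$ is therefore the rank of $H_1(X_T;\mathbf Z^x)$.

The mod 2 reduction of $\mathbf Z^x$ is the trivial system, and $H_0(X_T;\mathbf Z^x)=\mathbf Z_2$. The universal coefficient theorem gives
$$H_1(X_T;\mathbf Z_2)\cong\big(H_1(X_T;\mathbf Z^x)\otimes\mathbf Z_2\big)\oplus\mathbf Z_2 .$$
The left side has dimension $j(x)$ by Lemma 2.3, and the bound follows. ∎

**4.2 Theorem.** *Every nonzero $x\in C$ satisfies*
$$\frac{|x|}{2}-j(x)\le\min(b^+,\ b^--\mu).$$

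**Proof.** Write $w=|x|$, $j=j(x)$ and $Y=Y_x$. Since $\chi(X)=2+b_2$, Lemmas 2.5 and 4.1 give
$$b_2(Y)=\chi(Y)-2+2b_1(Y)\le 2b_2-3w+2j .$$
Combining this with $\sigma(Y)=2\sigma+2w$, we obtain
$$b^+(Y)\le 2b^+-\frac w2+j,\qquad b^-(Y)\le 2b^--\frac{5w}2+j. \tag{3}$$

For lower bounds, let $W=X_I$ and let $\widetilde W\subset Y$ be its preimage. Each $\partial N_i$ is a rational homology sphere. So $H_2(X;\mathbf Q)$ is the orthogonal sum of $H_2(W;\mathbf Q)$ and the span of the spheres, and the form on $W$ has $b^+$ positive and $b^--\mu$ negative eigenvalues. The transfer to $\widetilde W$ multiplies this form by 2.

In addition, each $S_i$ with $i\notin T$ lifts to two (−2)-spheres in $Y$. These $2(\mu-w)$ spheres are disjoint from each other and from $\widetilde W$. Thus
$$b^+(Y)\ge b^+,\qquad b^-(Y)\ge (b^--\mu)+2(\mu-w). \tag{4}$$
Comparing (3) and (4) gives $w/2-j\le b^+$ and $w/2-j\le b^--\mu$. ∎

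## 5 The Main Theorem: the K3 Surface

For the K3 surface a single small word is enough. The result is due to Nikulin [N] for complex curves and to Ruberman [Ru] for smooth spheres.

**5.1 Theorem.** *The K3 surface does not contain 17 disjoint (−2)-spheres.*

**Proof.** Here $b_2=22$ and $b^-=19$. If $\mu=17$, then $k\ge6$ by Lemma 2.3. Let $x$ be a nonzero word of least weight. No other nonzero word has support inside that of $x$, so $j(x)=1$. By Theorem 3.1, $|x|\ge8$. Theorem 4.2 now gives $3\le 19-17$, which is false. ∎

Suppose next that $K3\,\#\,K3$ contained 33 disjoint (−2)-spheres. Then $k\ge11$ and $b^--\mu=5$, and a word of weight 8 causes no contradiction. We need a word whose weight grows with $k$, and the Gauss–Jordan vector of [LN] is such a word. Its support may, however, contain the supports of many other words, so that $j(x)$ is as large as $k$. The two terms in Theorem 4.2 then have the same order of magnitude, and we must compare them exactly.

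## 6 Divisible Codes

Cutting a code along the support of one of its words is a standard device in the theory of divisible codes [W, Li, BM]. It produces two kinds of smaller code, $A|U$ and $A_U$, with different divisibility properties. To make an induction work we keep track of two codes at once, and decide at each step which of them to restrict.

**6.1 Definition.** Two codes $A$ and $B$ on the same nonempty set form an *$m$-divisible pair* if both contain $\mathbf 1$, and $m$ divides $|ab|$ for all $a\in A$ and $b\in B$.

The definition is symmetric in $A$ and $B$. Taking $b=\mathbf 1$ or $a=\mathbf 1$ shows that each code is $m$-divisible, and in particular that $m$ divides the length.

**6.2 Theorem.** *Let $e\ge2$. If $(A,B)$ is a $2^{e-1}$-divisible pair of length $n$, then*
$$\dim A+\dim B\le\frac{(e+2)n}{2^e}.$$

**Example** Let $e=3$, and let $A=B=RM(1,4)$, the code of affine functions on the sixteen points of $\mathbf Z_2^4$. This is the code of the Kummer surface. It has dimension 5, so the theorem holds with equality. Let $U$ be an affine hyperplane. Then $A|U=RM(1,3)$ has dimension 4, while $B_U=\{0,\mathbf 1\}$ has dimension 1, and the same is true on the complement of $U$. Passing to the two halves thus gains three dimensions on $A$ and loses three on $B$. Each half is again a 4-divisible pair, with total dimension $5=\frac58\cdot8$. In the proof we arrange that the gain is always at least the loss.

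**Proof of Theorems 6.2 and 0.4.** Let $P_e$ and $Q_e$ denote the statements of Theorems 6.2 and 0.4 for a given $e$. In a 2-divisible pair the codes are orthogonal, so $\dim A+\dim B\le n$. This is $P_2$. We show that $P_e$ implies $Q_e$, and that $Q_{e-1}$ implies $P_e$ for $e\ge3$.

Assume $P_e$, and let $D$ be a $2^e$-divisible code of length $n\ge1$. Put $r=2^e$. Let $D'$ be the span of $\mathbf 1$ and the direct sum of $r$ copies of $D$. Its length $rn$ is divisible by $2^e$, so $D'$ is still $2^e$-divisible. By (1), $(D',D')$ is a $2^{e-1}$-divisible pair. Hence
$$2r\dim D\le 2\dim D'\le\frac{(e+2)rn}{2^e},$$
which is $Q_e$.

Now let $e\ge3$ and assume $Q_{e-1}$. We prove $P_e$ by induction on $n$, in two cases.

*Case 1: $A\cap B=\{0,\mathbf 1\}$.* By (1), the code $A+B$ is $2^{e-1}$-divisible. Applying $Q_{e-1}$ to it gives
$$\dim A+\dim B=\dim(A+B)+1\le\frac{(e+1)n}{2^e}+1 .$$
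This suffices if $n\ge2^e$. Otherwise $n=2^{e-1}$, which forces $A=B=\{0,\mathbf 1\}$. The required inequality is then $2\le(e+2)/2$, which holds.

*Case 2: $A\cap B$ contains a word $d\ne0,\mathbf 1$.* Let $U$ be the support of $d$, and let $V$ be its complement. Both sets are nonempty, and $V$ is the support of $d+\mathbf 1\in A\cap B$. For a code $E$ put
$$\lambda(E)=\dim E-\dim E_U-\dim E_V .$$
Interchanging $A$ and $B$ if necessary, we may assume that $\lambda(A)\ge\lambda(B)$.

The codes $A|U$ and $B_U$ both contain the all-ones word on $U$. If $b\in B$ has support in $U$, then $|ab|$ depends only on the restriction of $a$ to $U$. So $(A|U,B_U)$ is a $2^{e-1}$-divisible pair, and so is $(A|V,B_V)$. By (2) and the definition of $\lambda$,
$$\dim A|U+\dim A|V=\dim A+\lambda(A),\qquad \dim B_U+\dim B_V=\dim B-\lambda(B).$$
The two new pairs are shorter than $n$, so the inductive hypothesis gives
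$$\dim A+\dim B\le(\dim A|U+\dim B_U)+(\dim A|V+\dim B_V)\le\frac{(e+2)(|U|+|V|)}{2^e}.$$
Since $|U|+|V|=n$, this proves $P_e$. ∎

## 7 The General Case

Theorem 0.1 will follow from a bound on the dimension of the code.

**7.1 Theorem.** *We have $3k\le5\min(b^+,\ b^--\mu)$.*

**Proof.** Since $\mu\le b^-$, we may assume that $k>0$. Choose a basis of $C$ in reduced row echelon form, and let $x$ be the sum of the basis vectors. After reordering the spheres,
$$x=(\underbrace{1,\dots,1}_{k},*,\dots,*),$$
and a word of $C$ is determined by its first $k$ coordinates. Let $T$ be the support of $x$, and write $w=|x|$ and $j=j(x)$.

Consider the codes $A=C|T$ and $B=C_T$ on $T$. Because $T$ contains the first $k$ coordinates, $\dim A=k$. By definition $\dim B=j$, and $j\le k$. Both codes contain the all-ones word on $T$, which is the restriction of $x$.

Theorem 3.1 and (1) show that 4 divides $|ab|$ for all $a,b\in C$. When $b$ has support in $T$, this number is unchanged by restricting $a$ to $T$. Thus $(A,B)$ is a 4-divisible pair of length $w$.

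Theorem 6.2 with $e=3$ gives $k+j\le5w/8$. Therefore
$$\frac w2-j\ \ge\ \frac45(k+j)-j\ =\ \frac{4k-j}{5}\ \ge\ \frac{3k}{5}.$$
By Theorem 4.2, the left side is at most $\min(b^+,b^--\mu)$. ∎

**Proof of Theorem 0.1.** Lemma 2.3 and Theorem 7.1 give
$$3\mu-\tfrac32(b^++b^-)\le 3k\le 5\min(b^+,\ b^--\mu).$$
The entry $b^--\mu$ of the minimum yields $16\mu\le13b^-+3b^+$. The entry $b^+$ yields $6\mu\le3b^-+13b^+$. ∎

## 8 Corollaries

Let $N(X)$ denote the largest number of disjoint (−2)-spheres in $X$. It depends only on the oriented homeomorphism type of $X$.

### 8.1 Connected sums

The manifold $a\,K3\,\#\,b\,(S^2\times S^2)$ has $b^+=3a+b$ and $b^-=19a+b$. For it, the first inequality of Theorem 0.1 reads $\mu\le16a+b$. A Kummer surface contains sixteen disjoint smooth (−2)-spheres, and the antidiagonal of $S^2\times S^2$ is a smooth (−2)-sphere. Forming the connected sums away from these spheres attains the bound. This proves Corollary 0.2.

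### 8.2 Simply connected manifolds

We use the classification of Freedman [F] and the diagonalization theorem of Donaldson [D].

**8.3 Corollary.** *Let $X$ be a smooth closed simply connected oriented 4-manifold.*

*(a) If $X$ is spin and $b_2\ge\frac{11}8|\sigma|$, then $N(X)=\min\big(b^-,\ (13b^-+3b^+)/16\big)$.*

*(b) If $X$ is not spin, then $N(X)=b^-$, with two exceptions. If $b^+=0$ and $b^-$ is odd, or if $b^+=b^-=1$, then $N(X)=b^--1$.*

**Proof.** (a) Suppose that $\sigma\le0$. By Rokhlin's theorem $\sigma=-16a$ for some $a\ge0$, and the hypothesis says that $b=b^+-3a$ is nonnegative. Then $X$ is homeomorphic to $a\,K3\,\#\,b\,(S^2\times S^2)$, and Corollary 0.2 applies.

Suppose that $\sigma>0$. Then the minimum is $b^-$, and the form is indefinite. So $X$ is homeomorphic to a connected sum of $E_8$-manifolds and $b^-$ copies of $S^2\times S^2$, which contains $b^-$ disjoint (−2)-spheres.

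(b) This case is elementary. The manifold $X$ is homeomorphic to $b^+\mathbf{CP}^2\,\#\,b^-\overline{\mathbf{CP}}{}^2$. Take two lines in each of two copies of $\overline{\mathbf{CP}}{}^2$, and form the connected sum at their points of intersection, matching the Hopf links. The lines join to give two disjoint (−2)-spheres. Hence $N(X)\ge2\lfloor b^-/2\rfloor$, which settles the case of even $b^-$.

Let $b^-$ be odd. Outside the two exceptional cases, $X$ is homeomorphic to
$$(S^2\times S^2)\,\#\,(b^+-1)\mathbf{CP}^2\,\#\,(b^--1)\overline{\mathbf{CP}}{}^2,$$
and so $N(X)=b^-$. If $b^+=0$, then $b^-$ disjoint spheres would span a finite index sublattice of a unimodular lattice. Its determinant $\pm2^{b^-}$ would be a square up to sign, which it is not. If $b^+=b^-=1$, the form $s^2-t^2$ does not represent $-2$. ∎

The hypothesis in (a) cannot be avoided by a better construction, because the bound is attained only when it holds.

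**8.4 Corollary.** *Let $X$ be a closed simply connected spin topological 4-manifold with $\sigma\le0$ and $\sigma\equiv0$ mod 16. Then $N(X)=(13b^-+3b^+)/16$ if and only if $b_2\ge\frac{11}8|\sigma|$.*

**Proof.** If $b_2\ge\frac{11}8|\sigma|$, then $X$ is homeomorphic to one of the manifolds of Corollary 0.2. Conversely, suppose that $X$ contains $\mu=(13b^-+3b^+)/16=b_2/2+5|\sigma|/16$ disjoint (−2)-spheres. The second inequality of Theorem 0.1 says that $\mu\le b_2/2+5b^+/3$. Hence $b^+\ge3|\sigma|/16$, and so $b_2=2b^++|\sigma|\ge\frac{11}8|\sigma|$. ∎

### 8.5 Complex and symplectic manifolds

A nonsingular surface of even degree $d$ in $\mathbf{CP}^3$ is simply connected and spin, with
$$b^+=\frac{d^3-6d^2+11d-3}{3},\qquad \sigma=-\frac{d(d^2-4)}3 .$$
We have $48b^+-9|\sigma|=(d-4)(13d^2-44d+12)$, which is nonnegative for every even $d\ge2$. So $b^+\ge 3|\sigma|/16$, and Corollary 8.3 gives $N=b^++13|\sigma|/16$. This is the formula of Corollary 0.3. In particular, no argument that uses only the homeomorphism type of the resolution can bound the number of nodes by anything smaller.

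A Lagrangian sphere in a symplectic 4-manifold has self-intersection $-2$. So a closed spin symplectic 4-manifold with $H_1(X;\mathbf Z_2)=0$ contains at most $(13b^-+3b^+)/16$ disjoint Lagrangian spheres.

Finally, the elliptic surface $E(2m)$ has $b^+=4m-1$ and $b^-=20m-1$, so $N(E(2m))=17m-1$. Miyaoka's inequality allows only $16m$ disjoint holomorphic (−2)-curves, and a model with $4m$ fibers of type $I_0^*$ has that many. His inequality therefore fails for locally flat spheres by exactly $m-1$. For the standard smooth structure on $E(2m)$, the number of disjoint smooth (−2)-spheres lies between $16m$ and $17m-1$. Our methods do not distinguish smooth structures, and for $m\ge2$ they leave this number undetermined.
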